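\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3.6cm, bottom=3.4cm, left=3.4cm, right=3.4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\DT}{\Delta\mathbf{T}}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\lC}{\mathbb{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[A short proof of boundary rigidity]{A short proof of boundary rigidity\\ for free product $\mathrm{C}^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hasegawa's theorem on the rigidity of a reduced free product $\Cs$-algebra $A$ inside its Bass--Serre $\Cs$-algebra $\DT(A,\varphi)$. The proof rests on Bessel's inequality and the compactness of Hilbert--Schmidt operators. It also removes the faithfulness assumption from Hasegawa's second rigidity theorem.
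\end{abstract}
\maketitle

\section{Introduction}

Kirchberg's embedding theorem \cite{KP} places every separable exact $\Cs$-algebra inside a nuclear one, and one may ask how tight such an inclusion can be. An inclusion $A\subset B$ is said to be \emph{rigid} when every completely positive map $B\to B$ that fixes $A$ pointwise is the identity. The basic example is the inclusion of $A$ in Hamana's injective envelope \cite{Hamana}. Rigid inclusions of reduced group $\Cs$-algebras in nuclear crossed products were obtained by Ozawa \cite{Ozawa} for free groups, and by Kalantar and Kennedy \cite{KK} for all exact groups.

Hasegawa found examples that do not come from groups. Let $(A,\varphi)=(A_1,\varphi_1)\star(A_2,\varphi_2)$ be a reduced free product of unital $\Cs$-algebras, where, as usual, both states have faithful GNS representations. In \cite{HasBS} he enlarged $A$ by two projections $e_1$ and $e_2=1-e_1$ to a $\Cs$-algebra $\DT(A,\varphi)$. It is modelled on the compactified Bass--Serre tree, and is nuclear whenever $A_1$ and $A_2$ are. (A related construction for graph products is due to Klisse \cite{Klisse}.) Call a state \emph{GNS-essential} if $0$ is the only compact operator in the range of its GNS representation. The purpose of this note is to give a simpler proof of the main theorem of \cite{Has}.

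\begin{theorem}[{Hasegawa \cite[Theorem 1.1]{Has}}]\label{thm-main}
Let $\varphi_2$ be GNS-essential, and let $A_1$ contain a net $(b_\lambda)_\lambda$ with $\limsup_\lambda\varphi_1(b_\lambda b_\lambda^*)<\infty$ and
\[
\lim_\lambda\varphi_1(b_\lambda^*ab_\lambda)=\varphi_1(a),\qquad \lim_\lambda\varphi_1(ab_\lambda)=0\qquad(a\in A_1).
\]
Then the inclusion $A\subset\DT(A,\varphi)$ is rigid.
\end{theorem}

In \cite{Has} the upper limit is required to be at most $1$, but any finite bound serves for our argument. The same method gives the following.

\begin{theorem}\label{thm-min}
Let $\varphi_2$ be GNS-essential, and suppose that $pA_1p\neq\lC p$ for every non-zero projection $p\in A_1$. Then the inclusion $A\subset\DT(A,\varphi)$ is rigid.
\end{theorem}

For faithful $\varphi_1$ this is \cite[Theorem 1.2]{Has}.\footnote{The condition is printed there with $pAp$ in place of $pA_1p$. We read it as in \cite[Lemma 4.4]{Has}, from which that theorem is deduced.} There it is derived from Theorem \ref{thm-main} through a lemma of Ozawa based on excision of pure states.

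Let $\Phi$ be a completely positive map on $\DT(A,\varphi)$ fixing $A$. As in \cite{Has}, the main task is to show that the conditional expectation $y$ of $\Phi(e_1)$ onto $A_1$ is zero. The original proof passes back and forth between the two free factors. It depends on an explicit dense $*$-subalgebra of $\DT(A,\varphi)$, an approximation theorem for states on that algebra, Glimm's lemma, and a comparison between the operator norm and the GNS norm of $A_2$ \cite[Propositions 2.1 and 3.3, Lemmas 3.2, 3.4 and 4.3]{Has}. We need none of these, because the question can be settled inside $A_1$. The element $y$ satisfies the Bessel inequality
\[
\sum_{k=1}^n a_kya_k^*\leq1\qquad\text{for $\varphi_1$-orthonormal }a_1,\dots,a_n\in A_1 .
\]
If $A_1$ is the reduced $\Cs$-algebra of an infinite group with its canonical trace, one takes the $a_k$ to be group elements and gets $n\varphi_1(y)\le1$ for all $n$. In general the inequality says that a certain operator is Hilbert--Schmidt, and its compactness does the work of the trace.

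Two ideas in the remaining steps come from \cite{Has}. One is the induction on word length in Lemma \ref{lem-words}, which is a shorter form of \cite[Lemma 4.2]{Has}. The other is to combine GNS-essentiality with two representations that agree modulo compact operators. We prove everything we use about $\DT(A,\varphi)$ from its definition.

\section{Preliminaries}

The indices $i,j\in\{1,2\}$ are read modulo $2$, and inner products are linear in the second variable. Put $A_i^\circ=\ker\varphi_i$. A \emph{reduced word} is a non-empty product of letters taken alternately from $A_1^\circ$ and $A_2^\circ$. We let $A$ act on the GNS space $\calH$ of $\varphi$, with cyclic vector $\xi$. The subspace $\calH_i=\overline{A_i\xi}$ is the GNS space of $\varphi_i$, so $A_i$ acts faithfully on it. By the construction of the free product \cite{Voiculescu},
\[
\calH=\lC\xi\oplus\calH(1)\oplus\calH(2),
\]
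where $\calH(j)$ is the closed span of the vectors $w\xi$ with $w$ a reduced word beginning in $A_j^\circ$. Let $Q_\xi,Q_1,Q_2$ be the projections onto these three summands.

We recall the definition of $B:=\DT(A,\varphi)$ from \cite{HasBS,Has}. Let $Y_i$ be the Hilbert $A_i$-module, with cyclic vector $\eta_i$, given by the GNS construction for the canonical $\varphi$-preserving conditional expectation $A\to A_i$. Then $B$ is generated in $\mathbb{L}(Y_1)\oplus\mathbb{L}(Y_2)$ by the diagonal copy of $A$ and two projections with $e_1+e_2=1$. On $Y_i$, the projection $e_i$ has as its range the closed span of the sets $w\eta_iA_i$, where $w$ is a reduced word that begins and ends in $A_{i+1}^\circ$. In particular $e_i\eta_i=0$.

The unitary $a\eta_i\otimes\zeta\mapsto a\zeta$ identifies $Y_i\otimes_{A_i}\calH_i$ with $\calH$, and it carries $e_iY_i\otimes_{A_i}\calH_i$ onto $\calH(i+1)$. Hence $\sigma_i(z)=z|_{Y_i}\otimes1$ is a representation of $B$ on $\calH$ with
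\begin{equation}\label{eq-sigma}
\sigma_i(a)=a\quad(a\in A),\qquad \sigma_i(e_i)=Q_{i+1},\qquad\sigma_i(e_{i+1})=Q_\xi+Q_i .
\end{equation}
The formula $F_i(z)=\ip{\eta_i}{z\eta_i}$ defines a conditional expectation $F_i\colon B\to A_i$ with $F_i(e_i)=0$.

\begin{lemma}\label{lem-basic}
Let $z\in B$ and $i\in\{1,2\}$.
\begin{itemize}
\item[(i)] The compression of $\sigma_i(z)$ to $\calH_i$ is $F_i(z)|_{\calH_i}$.
\item[(ii)] The representation $\sigma_1\oplus\sigma_2$ is faithful, and $\sigma_1(z)-\sigma_2(z)$ is compact.
\item[(iii)] $e_iae_i=\varphi(a)e_i$ for all $a\in A_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The unitary above sends $\eta_i\otimes\zeta$ to $\zeta$, and $\ip{\eta_i\otimes\zeta}{z\eta_i\otimes\zeta'}=\ip{\zeta}{F_i(z)\zeta'}$.

(ii) If $\sigma_i(z)=0$, then for each $\eta\in Y_i$ the element $\ip{z\eta}{z\eta}\in A_i$ acts as zero on $\calH_i$, so $z\eta=0$. This gives faithfulness. The two representations agree on $A$ and differ on $e_1$ by the rank one projection $Q_\xi$, so they agree modulo compact operators on all of $B$.

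(iii) By \eqref{eq-sigma}, both $\sigma_1(e_i)$ and $\sigma_2(e_i)$ have range in $\lC\xi\oplus\calH(i+1)$, and $A_i^\circ$ maps this space into its orthogonal complement $\calH(i)$. Thus $e_iA_i^\circ e_i=0$ by (ii).
\end{proof}

We also use the multiplicative domain of a unital completely positive map $\Phi$ \cite[Proposition 1.5.7]{BO}. The elements $z$ with $\Phi(z^*z)=\Phi(z)^*\Phi(z)$ and $\Phi(zz^*)=\Phi(z)\Phi(z)^*$ form a $\Cs$-subalgebra, and they satisfy $\Phi(zv)=\Phi(z)\Phi(v)$ and $\Phi(vz)=\Phi(v)\Phi(z)$ for all $v$.

\section{A Bessel inequality}

For the rest of the paper, $\Phi\colon B\to B$ is a completely positive map with $\Phi|_A=\id$. It is unital, and hence an $A$-bimodule map. We put
\[
x_i=\Phi(e_i),\qquad y=F_1(x_1)\in A_1 .
\]
These elements are positive, and $x_1+x_2=1$.

\begin{lemma}\label{lem-bessel}
For all $a_1,\dots,a_n\in A_1$,
\begin{equation}\label{eq-bessel}
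\sum_{k=1}^na_kya_k^*\leq\bigl\|[\varphi(a_k^*a_l)]_{k,l}\bigr\|\,1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be the row $(a_1e_1,\dots,a_ne_1)$. By Lemma \ref{lem-basic} (iii), $R^*R=[\varphi(a_k^*a_l)e_1]_{k,l}$. Therefore
\[
\sum_ka_ke_1a_k^*=RR^*\leq\|R^*R\|\,1\leq\bigl\|[\varphi(a_k^*a_l)]_{k,l}\bigr\|\,1.
\]
Now apply the unital positive $A_1$-bimodule map $F_1\circ\Phi$.
\end{proof}

\begin{proposition}\label{prop-zero}
If $A_1$ contains a net $(b_\lambda)_\lambda$ as in Theorem \ref{thm-main}, then $y=0$.
\end{proposition}

\begin{proof}
Applying $\varphi$ to \eqref{eq-bessel} gives
\[
\sum_{k=1}^n\|y^{1/2}a_k^*\xi\|^2\leq\bigl\|[\ip{a_k\xi}{a_l\xi}]_{k,l}\bigr\| .
\]
The case $n=1$ shows that $S(a\xi)=y^{1/2}a^*\xi$ defines a conjugate-linear contraction $S$ on $\calH_1$. By continuity, the general case gives $\sum_k\|S\zeta_k\|^2\leq1$ for every finite orthonormal family $(\zeta_k)_k$ in $\calH_1$. So $S$ is Hilbert--Schmidt, and in particular compact.

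Since $\|b_\lambda^*\xi\|^2=\varphi(b_\lambda b_\lambda^*)$ is eventually bounded, the net $y^{1/2}b_\lambda\xi=S(b_\lambda^*\xi)$ eventually lies in a norm compact subset of $\calH_1$. Its only cluster point is $0$, because $\ip{a\xi}{y^{1/2}b_\lambda\xi}=\varphi(a^*y^{1/2}b_\lambda)\to0$ for all $a\in A_1$. It therefore converges to $0$ in norm, and
\[
\varphi(y)=\lim_\lambda\varphi(b_\lambda^*yb_\lambda)=\lim_\lambda\|y^{1/2}b_\lambda\xi\|^2=0 .
\]
Finally, \eqref{eq-bessel} with $n=1$ and $a_1=y^{1/2}$ reads $y^2\leq\varphi(y)1$. Hence $y=0$.
\end{proof}

\section{Proof of the theorems}

\begin{lemma}\label{lem-words}
Let $i\in\{1,2\}$. If $F_i(x_i)=0$, then $\sigma_i(x_i)=\sigma_i(e_i)$.
\end{lemma}

\begin{proof}
Put $N_j=\ker\sigma_i(x_j)$ for $j=1,2$. The positive operator $\sigma_i(x_i)$ has zero compression to $\calH_i$ by Lemma \ref{lem-basic} (i), so $\calH_i\subset N_i$.

For $a\in A_j^\circ$ we have $e_ja=e_jae_{j+1}$ by Lemma \ref{lem-basic} (iii), and so $a^*e_ja\leq\|a\|^2e_{j+1}$. Applying $\Phi$ gives $a^*x_ja\leq\|a\|^2x_{j+1}$. Thus
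\[
A_j^\circ N_{j+1}\subset N_j\qquad(j=1,2).
\]
We have $A_i^\circ\xi\subset N_i$, and also $A_{i+1}^\circ\xi\subset N_{i+1}$ because $\xi\in N_i$. By induction on the length, $w\xi\in N_j$ for every reduced word $w$ beginning in $A_j^\circ$. Hence $\sigma_i(x_i)$ is zero on $\lC\xi\oplus\calH(i)$, while on $\calH(i+1)$ the operator $\sigma_i(x_i)=1-\sigma_i(x_{i+1})$ is the identity. That is, $\sigma_i(x_i)=Q_{i+1}=\sigma_i(e_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $z=e_1-x_1=x_2-e_2$. Proposition \ref{prop-zero} says that $F_1(x_1)=0$, so $\sigma_1(z)=0$ by Lemma \ref{lem-words}. Then $\sigma_2(z)$ is compact by Lemma \ref{lem-basic} (ii), and so is its compression to $\calH_2$. This compression is given by the element $F_2(z)=F_2(x_2)$ of $A_2$. As $\varphi_2$ is GNS-essential, $F_2(x_2)=0$, and Lemma \ref{lem-words} now gives $\sigma_2(z)=0$.

Since $\sigma_1\oplus\sigma_2$ is faithful, $z=0$. Thus $\Phi$ fixes the projection $e_1$, which consequently lies in the multiplicative domain. So $\Phi$ is a $*$-homomorphism fixing the generators of $B$, and $\Phi=\id$.
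\end{proof}

The net was used only to obtain $y=0$. Theorem \ref{thm-min} therefore follows from the same proof, with the next lemma in place of Proposition \ref{prop-zero}.

\begin{lemma}
If $y\neq0$, then $A_1$ contains a non-zero projection $p$ with $pA_1p=\lC p$.
\end{lemma}

\begin{proof}
Fix $0<\varepsilon<\|y\|$, and let $\mathcal{D}$ be the set of positive norm one elements $f\in A_1$ with $(y-\varepsilon)_-f=0$. It contains a multiple of $(y-\varepsilon)_+$. For $f\in\mathcal{D}$, inequality \eqref{eq-bessel} gives
\[
\varepsilon f^2\leq fyf\leq\varphi(f^2)1,
\]
so $\varphi(f^2)\geq\varepsilon$. If $f_1,\dots,f_n\in\mathcal{D}$ are pairwise orthogonal, then $\sum_kf_k^2\leq1$, and hence $n\leq1/\varepsilon$. Choose such a family with $n$ as large as possible.

Every positive norm one element of $C=\overline{f_1A_1f_1}$ belongs to $\mathcal{D}$ and is orthogonal to $f_2,\dots,f_n$. By maximality, $C$ does not contain two orthogonal non-zero positive elements. Functional calculus shows first that $f_1$ is a projection $p$, and then that every self-adjoint element of the unital algebra $C=pA_1p$ has one-point spectrum. Therefore $pA_1p=\lC p$.
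\end{proof}

\end{document}
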